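\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\sncb}{\sigma_{\scriptscriptstyle {\rm NCB}}}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\cL}{{\cal L}}
\begin{document}

\title[Bounding Low Energy Neutrino Capture]{Bounding Low Energy Neutrino Capture on Non-Unique Forbidden Beta Emitters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the half-life and endpoint energy of any first forbidden beta transition bound the low energy neutrino capture cross section from above and from below, for arbitrary values of the nuclear matrix elements in the standard shape factor, and we find the optimal bounds. For the relic neutrino targets $^{151}$Sm, $^{171}$Tm and $^{241}$Pu the cross section is at least 0.75, 0.70 and 0.92 times the value inferred from an allowed spectrum. Knowledge of two moments of the beta spectrum reduces the nuclear structure ambiguity to 0.3\%, 0.5\% and 0.01\% of that value. An upper bound is obtained for non-unique transitions of every order.
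\end{abstract}

\maketitle

\section{Introduction}

A nucleus $N$ which is unstable against beta decay can absorb a neutrino of arbitrarily small energy,
\begin{equation}
\nu_e + N \rightarrow N' + e^- \, ,
\end{equation}
and the electron then emerges beyond the end of the decay spectrum. Following an idea of Weinberg \cite{weinberg}, Cocco, Mangano and Messina \cite{cmm} studied this Neutrino Capture on Beta decaying nuclei (NCB) as a probe of relic neutrinos. Their central result expresses the cross section through the half-life, the endpoint energy and a ratio of shape factors. Nuclear matrix elements drop out of this ratio for superallowed and unique forbidden transitions, and at leading order for allowed ones. In the other cases those authors expected the nuclear uncertainty to cancel to a large extent. They did not quantify this, and non-unique forbidden transitions were left out of their survey.

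Such transitions have since become important. The zero-point motion of tritium bound to a substrate, as in the PTOLEMY project \cite{ptolemy}, broadens the capture line by more than the neutrino mass. This led to the proposal of the heavy targets $^{151}$Sm and $^{171}$Tm \cite{cheipesh} and later of $^{241}$Pu \cite{degroot,anaam}. All three decay by first forbidden non-unique transitions, in which several matrix elements interfere.

Three methods have been applied to them. Brdar, Plestid and Rocco \cite{brdar} used the $\xi$ approximation, in which Coulomb enhanced terms dominate and the spectrum has the allowed shape, and quoted errors of 1\% or less. This assumes that the dominant terms do not cancel, as they are known to do in some nuclei \cite{kotani}, and so it has to be checked against measured spectra. Kostensalo, Kotila and Suhonen \cite{kostensalo} computed the matrix elements in nuclear models and found no such cancellation in $^{151}$Sm and $^{171}$Tm. Mikulenko {\it et al} \cite{mikulenko}, who wished to avoid the assumption, concluded that the half-life and the endpoint energy are insufficient to predict the cross section. They proposed instead to extrapolate a measured spectrum to its endpoint. For $^{241}$Pu this gives a value 13\% above the one obtained from a calculated spectrum \cite{degroot}.

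Here we determine exactly how much the half-life and the endpoint energy do imply when the matrix elements are left arbitrary. The key observation is that the matrix elements which give an energy dependence to the $j=1/2$ electron amplitudes also feed partial waves that survive at zero neutrino momentum. No cancellation can therefore switch off capture while leaving the decay. We obtain the optimal interval for the cross section, and sum rules which narrow it to below one percent with an error bound valid for all matrix elements. To our knowledge no bounds of this kind have been given before. The shape factor we start from is that of Behrens and B\"uhring \cite{behrens}, and the tools, Rayleigh quotients and kernel polynomials \cite{szego}, are classical.

Section 2 contains the derivation of the bounds. They are evaluated for the three targets in Section 3, where we also discuss the terms left out of the standard shape factor. Section 4 applies them to relic neutrinos and Section 5 concludes.

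\section{Neutrino cross section on non-unique forbidden emitters}

We set $\hbar=c=m_e=1$. The electron has energy $W=1+T$ and momentum $p$, the endpoint is $W_0=1+Q$, and $q=W_0-W$. The daughter nucleus has charge $Z$ and radius $R_N$. The neutrino mass and the energy of the captured neutrino are neglected with respect to $Q$. The decay rate and the NCB cross section are then \cite{cmm}
\begin{equation}
\fl \frac{\ln 2}{t_{1/2}}=\frac{G_\beta^2}{2\pi^3}\int_1^{W_0}\varphi(W)\,q^2\,C(W)\,dW \, , \qquad
\sncb v_\nu=\frac{G_\beta^2}{\pi}\,\varphi(W_0)\,C(W_0) \, , \label{rates}
\end{equation}
where $t_{1/2}$ is the partial half-life, $C$ is the shape factor and $\varphi=pWF_0$, with $F_0$ the Fermi function. Averages over the allowed spectrum will be written as
\begin{equation}
\av{h}=\frac{1}{f}\int_1^{W_0}\varphi\,q^2\,h\,dW \, , \qquad f=\int_1^{W_0}\varphi\,q^2\,dW \, .
\end{equation}
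Eliminating $G_\beta$ from (\ref{rates}) gives the result of \cite{cmm} in the form
\begin{equation}
\sncb v_\nu=\frac{2\pi^2\ln 2\ \varphi(W_0)}{f\,t_{1/2}}\ R \, , \qquad R=\frac{C(W_0)}{\av{C}} \, . \label{Rdef}
\end{equation}
Nuclear structure enters only through $R$, and the $\xi$ approximation is the statement $R=1$.

The shape factor is a sum over the multipole rank $K$ and the lepton partial waves $k=j+1/2$ \cite{behrens},
\begin{equation}
\fl C=\sum_{K,k_e,k_\nu}\lambda_{k_e}\Big[M_K^2(k_e,k_\nu)+m_K^2(k_e,k_\nu)
-\frac{2\gamma_{k_e}}{k_eW}M_K(k_e,k_\nu)\,m_K(k_e,k_\nu)\Big] \, . \label{shape}
\end{equation}
As in \cite{kostensalo}, the Coulomb functions $\mu_k$ are set to one and $\lambda_k=F_{k-1}/F_0$, where
\begin{equation}
F_{k-1}=[k(2k-1)!!]^2\,4^k(2pR_N)^{2(\gamma_k-k)}\,e^{\pi y}\,
\frac{|\Gamma(\gamma_k+iy)|^2}{\Gamma(1+2\gamma_k)^2} \, , \label{fermi}
\end{equation}
with $\gamma_k=\sqrt{k^2-(\alpha Z)^2}$ and $y=\alpha ZW/p$. We write $\gamma=\gamma_1$ and introduce the positive functions
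\begin{equation}
\Lambda(W)=\lambda_2\,p^2 \, , \qquad D(W)=1-\gamma^2/W^2 \, ,
\end{equation}
whose endpoint values are denoted by $\Lambda_0$ and $D_0$.

\subsection{First forbidden transitions}

In the standard expansion \cite{behrens}, and with the notation of \cite{zhi}, the non-vanishing amplitudes are
\begin{equation}
\begin{array}{ll}
M_0(1,1)=\zeta_0 \, , & m_0(1,1)=w/3 \, , \\
M_1(1,1)=-\zeta_1+2uW/3 \, , & m_1(1,1)=(x+u)/3 \, , \\
M_1^2(1,2)=q^2(2x+u)^2/18 \, , \quad & M_1^2(2,1)=p^2(2x-u)^2/18 \, , \\
M_2^2(1,2)=q^2z^2/12 \, , & M_2^2(2,1)=p^2z^2/12 \, .
\end{array} \label{amps}
\end{equation}
Here $x$ is the vector dipole matrix element and $w$, $u$, $z$ are the spin-dipole ones. The constants $\zeta_0$ and $\zeta_1$ contain the relativistic matrix elements and the terms enhanced by $\xi=\alpha Z/2R_N$. Only ranks with $|J_i-J_f|\leq K\leq J_i+J_f$ are present. Apart from this rule, we treat the six real numbers $\zeta_0,w,\zeta_1,x,u,z$ as completely unknown.

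Let us define
\begin{equation}
\fl \zeta_\pm=\frac{\zeta_0\mp w/3}{\sqrt2} \, , \qquad a=\zeta_1-\frac{2uW_0}{3} \, , \qquad b=\frac{x+u}{3} \, , \qquad c=\frac{2u}{3} \, .
\end{equation}
Then $2x+u=\frac32(4b-c)$ and $2x-u=\frac32(4b-3c)$, and $C=C_0+C_1+C_2$ with
\begin{eqnarray}
\fl C_0=\zeta_+^2\left(1+\frac{\gamma}{W}\right)+\zeta_-^2\left(1-\frac{\gamma}{W}\right) , \qquad
C_2=\frac{z^2}{12}\,(q^2+\Lambda) \, , \label{C02} \\
\fl C_1=\left(a+cq+\frac{\gamma b}{W}\right)^2+Db^2+\frac{\Lambda}{8}(4b-3c)^2+\frac{q^2}{8}(4b-c)^2 \, . \label{C1}
\end{eqnarray}
The first three terms of (\ref{C1}) can vanish together only if $a=b=c=0$. Thus $C_1$ is a positive definite form in ${\bf v}=(a,b,c)$ at every energy, including $q=0$. The same holds for $C_0$ and $C_2$ in their own variables.

Now let $\cL$ be any real linear functional on functions of $W$. Expanding (\ref{C1}) gives $\cL[C_1]={\bf v}^T{\sf M}[\cL]\,{\bf v}$, with
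\begin{equation}
\fl {\sf M}[\cL]=\left(\begin{array}{ccc}
\cL[1] & \gamma\cL[1/W] & \cL[q] \\
\gamma\cL[1/W] & \cL[1+2q^2+2\Lambda] & \cL[\gamma q/W-\frac12q^2-\frac32\Lambda] \\
\cL[q] & \cL[\gamma q/W-\frac12q^2-\frac32\Lambda] & \frac98\cL[q^2+\Lambda]
\end{array}\right) . \label{matrix}
\end{equation}
Since $q/W=W_0/W-1$, this matrix is fixed by the values of $\cL$ on $1$, $q$, $q^2$, $1/W$ and $\Lambda$. We call ${\sf G}$ the positive definite matrix obtained when $\cL$ is the average $\av{\cdot}$.

The ratio $\cL[C]/\av{C}$ is a mean of the corresponding ratios for the two terms of $C_0$, for $C_1$ and for $C_2$. The weights are their non-negative shares of $\av{C}$, and can be varied independently. The ratio for $C_1$ is the Rayleigh quotient ${\bf v}^T{\sf M}[\cL]{\bf v}/{\bf v}^T{\sf G}{\bf v}$, which ranges between the extreme eigenvalues of ${\sf G}^{-1/2}{\sf M}[\cL]{\sf G}^{-1/2}$. Consider therefore the numbers
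\begin{equation}
\begin{array}{ll}
\cL[1\pm\gamma/W]\,/\,\av{1\pm\gamma/W} & (K=0) \, , \\
\mbox{the three roots $r$ of } \det({\sf M}[\cL]-r\,{\sf G})=0 \quad & (K=1) \, , \\
\cL[q^2+\Lambda]\,/\,\av{q^2+\Lambda} & (K=2) \, ,
\end{array} \label{six}
\end{equation}
and let $r_-[\cL]$ and $r_+[\cL]$ be the smallest and the largest among those whose rank is present. We have shown that for all values of the matrix elements
\begin{equation}
r_-[\cL]\ \leq\ \frac{\cL[C]}{\av{C}}\ \leq\ r_+[\cL] \, . \label{master}
\end{equation}
Each limit is reached by keeping only the corresponding term or eigenvector, and mixtures of the two give all intermediate values.

Choosing $\cL_0[h]=h(W_0)$ we obtain our first result,
\begin{equation}
0<R_-\leq R\leq R_+ \, , \qquad R_\pm=r_\pm[\cL_0] \, . \label{main}
\end{equation}
The lower limit is positive because $C(W_0)$ is positive definite. The limits depend only on $Z$, $Q$, $R_N$ and the nuclear spins. They cannot be improved with this information and $t_{1/2}$, since a common rescaling of the matrix elements reproduces any half-life without changing $R$.

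A weaker but explicit version shows what controls the interval. With $X=a+\gamma b/W_0$, $d=b-3c/4$ and $\theta=4/3+\gamma/(WW_0)$, Eq. (\ref{C1}) becomes $C_1=|{\bf A}+q{\bf B}|^2$, where
\begin{equation}
\fl {\bf A}=\left(X,\ \sqrt{D}\,b,\ \sqrt{2\Lambda}\,d,\ 0\right) , \qquad
{\bf B}=\left(\theta b-\frac43d,\ 0,\ 0,\ \frac{\sqrt2}{3}(2b+d)\right) .
\end{equation}
At the endpoint $C_1(W_0)=X^2+D_0b^2+2\Lambda_0d^2$. The Cauchy--Schwarz inequality and $\theta\leq7/3$ give
\begin{equation}
\fl |{\bf B}|^2\leq\left[\frac{\theta^2+8/9}{D_0}+\frac{1}{\Lambda_0}\right](D_0b^2+2\Lambda_0d^2)\leq\kappa^2\,C_1(W_0) \, , \qquad
\kappa^2=\frac{19}{3D_0}+\frac{1}{\Lambda_0} \, .
\end{equation}
Moreover $\av{|{\bf A}|^2}/C_1(W_0)$ lies between $\omega_-^2$ and $\omega_+^2$, the smallest and the largest of $1$, $\av{D}/D_0$ and $\av{\Lambda}/\Lambda_0$. Both estimates also hold for the other ranks. For $C_2$ one takes ${\bf A}=(\sqrt\Lambda,0)\,z/\sqrt{12}$ and ${\bf B}=(0,1)\,z/\sqrt{12}$. For $C_0$ one takes ${\bf A}=(\zeta_0-\gamma w/3W_0,\,\sqrt D\,w/3)$ and ${\bf B}=(-\gamma w/3WW_0,\,0)$. Joining the three vectors and using the triangle inequality for the norm $\av{|\cdot|^2}^{1/2}$, we find
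\begin{equation}
\omega_--\kappa\av{q^2}^{1/2}\ \leq\ R^{-1/2}\ \leq\ \omega_++\kappa\av{q^2}^{1/2} \, . \label{closed}
\end{equation}
The Coulomb field keeps $D$ and $\Lambda$ smooth and non-zero at $W=1$, see (\ref{stirlam}) below. Hence $R=1+{\cal O}(Q)$ at fixed $Z$, uniformly in the matrix elements. At low $Q$ the allowed formula is recovered even if the terms kept in the $\xi$ approximation vanish altogether.

\subsection{Moments of the beta spectrum}

The interval (\ref{main}) can be narrowed by integral properties of the decay. The mean of a function $P(W)$ over the true beta spectrum is the observable $\overline{P}=\av{PC}/\av{C}$. Therefore
\begin{equation}
R-\overline{P}=\frac{\cL[C]}{\av{C}} \, , \qquad \cL[h]=h(W_0)-\av{Ph} \, , \label{resid}
\end{equation}
and (\ref{master}) gives the exact range of the error made in using $\overline{P}$ for $R$.

Suppose first that the mean kinetic energy $\overline{T}$ is known. We take
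\begin{equation}
P_1=1+s\left(\frac{T}{\av{T}}-1\right) , \qquad s=\av{T}\,\frac{\av{1/W}-1/W_0}{\av{W}\av{1/W}-1} \, . \label{P1}
\end{equation}
Then $\av{P_1}=1$ and $\av{P_1/W}=1/W_0$. The functional $\cL_1$ defined by (\ref{resid}) thus annihilates $1$ and $1/W$, and with them the whole rank zero contribution.

If $\overline{T^2}$ is known as well, we take the kernel polynomial
\begin{equation}
P_2(W)=\sum_{j=0}^{2}\pi_j(W_0)\,\pi_j(W) \, ,
\end{equation}
where $\pi_j$ are the polynomials of degree $j$ with $\av{\pi_i\pi_j}=\delta_{ij}$. Its functional $\cL_2$ annihilates every quadratic, so only $\cL_2[1/W]$ and $\cL_2[\Lambda]$ remain in (\ref{six}). In both cases we have the sum rule
\begin{equation}
\overline{P_n}+r_-[\cL_n]\ \leq\ R\ \leq\ \overline{P_n}+r_+[\cL_n] \, , \qquad n=1,2 \, . \label{sumrule}
\end{equation}

For $Q\rightarrow0$ at fixed $Z$, the allowed distribution of $t=T/Q$ tends to $3(1-t)^2$, and
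\begin{equation}
P_1\rightarrow20t-4 \, , \qquad P_2\rightarrow210t^2-120t+10 \, . \label{limitP}
\end{equation}
In particular $P_n$ stays bounded. On the spectrum, a smooth function differs by ${\cal O}(Q^{n+1})$ from one annihilated by $\cL_n$, while ${\sf G}$ and the denominators in (\ref{six}) have positive limits. It follows that $r_\pm[\cL_n]={\cal O}(Q^{n+1})$, so each moment gains one power of $Q$.

\subsection{Non-unique $\ell$-th forbidden transitions}

An upper bound can be given at every order $\ell$ of forbiddenness, for any $Q$ and for $\gamma\geq1/2$, that is $Z\leq118$. Each bracket in (\ref{shape}) is the sum of the two non-negative terms $\frac12(1\pm\gamma_k/kW)(M_K\mp m_K)^2$, with $k=k_e$. The amplitudes contain the factor $p^{k_e-1}q^{k_\nu-1}$, so dropping those with $k_\nu>1$ lowers the decay rate and leaves the capture rate unchanged. Hence
\begin{equation}
\fl \varphi\,C\geq\sum_{K,k,\pm}\rho_{k\pm}\,h_{Kk\pm}^2 \, , \qquad
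\rho_{k\pm}\propto p^{2\gamma_k-1}(kW\pm\gamma_k)\,e^{\pi y}|\Gamma(\gamma_k+iy)|^2 \, , \label{channels}
\end{equation}
with equality at $W_0$, where $h_{Kk\pm}=[M_K(k,1)\mp m_K(k,1)]/p^{k-1}$. In the standard expansion \cite{behrens} only two values of $k$ occur here. For $k=\ell$ the function $h$ is at most linear in $W$, and for $k=\ell+1$ it is constant. We need nothing else about it.

For $\gamma_k\geq1/2$ one has
\begin{equation}
\fl \frac{d}{dy}\ln\left[e^{\pi y}|\Gamma(\gamma_k+iy)|^2\right]
=\pi-\sum_{j=0}^\infty\frac{2y}{(j+\gamma_k)^2+y^2}\geq\pi-\pi\tanh\pi y>0 \, .
\end{equation}
Since $y$ decreases with $W$, this factor of $\rho_{k\pm}$ is smallest at the endpoint. The functions $p/T$ and $(kW\pm\gamma_k)/T$ also decrease with $W$. Therefore
\begin{equation}
\rho_{k\pm}(W)\geq t^{2\gamma_k}\rho_{k\pm}(W_0)\geq t^{2k}\rho_{k\pm}(W_0) \, .
\end{equation}
Write $h=h_0+h_1(1-t)$ and $I_j=\int_0^1t^{2k}(1-t)^jdt=j!\,(2k)!/(2k+j+1)!$. Minimizing over $h_1$ gives
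\begin{equation}
\fl \int_0^1t^{2k}(1-t)^2h^2\,dt\geq h_0^2\left(I_2-\frac{I_3^2}{I_4}\right)=\frac{h_0^2}{N_k} \, , \qquad N_k=8(k+1)(k+2)(2k+3) \, .
\end{equation}
For $k=\ell+1$, where $h_1=0$, the integral equals $h_0^2/[(\ell+2)(2\ell+3)(2\ell+5)]$, which is at least $h_0^2/N_\ell$. Summing over (\ref{channels}) we get $f\av{C}\geq Q^3\varphi(W_0)C(W_0)/N_\ell$, and finally
\begin{equation}
\sncb v_\nu\ \leq\ \frac{16\pi^2\ln2\ (\ell+1)(\ell+2)(2\ell+3)}{Q^3\,t_{1/2}} \, . \label{ceiling}
\end{equation}
The scaling with $1/(Q^3t_{1/2})$, found in \cite{cmm} for allowed and unique transitions, is thus a ceiling for all non-unique ones. For $\ell=1$ the bound (\ref{main}) is the stronger one. For $\ell\geq2$ the amplitudes with $k_\nu>1$ contain Coulomb weighted form factors which do not appear for $k_\nu=1$. If these are left arbitrary, no positive lower bound exists.

\section{Evaluating the bounds}

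We now consider the ground state transitions of $^{151}$Sm, $^{171}$Tm and $^{241}$Pu, with $R_N=1.2A^{1/3}$ fm and the endpoint energies used in \cite{brdar,degroot}. In all three $y>0.93$ over the whole spectrum, and we use Stirling's formula
\begin{equation}
\fl |\Gamma(\eta+iy)|^2\simeq2\pi y^{2\eta-1}\exp\left[-\pi y+\frac{B(\eta)}{y^2}\right] , \qquad B(\eta)=\frac{\eta(\eta-1)(2\eta-1)}{6} \, .
\end{equation}
With $\delta=\gamma_2-\gamma-1$, and after using the recurrence relation once for $\Gamma(\gamma_2+iy)$, Eq. (\ref{fermi}) gives
\begin{eqnarray}
\fl \varphi\propto W^{2\gamma}\,e^{B(\gamma)/y^2} \, , \label{stirphi} \\
\fl \Lambda\simeq144\,\frac{\Gamma(1+2\gamma)^2}{\Gamma(1+2\gamma_2)^2}\,(2\alpha ZR_NW)^{2\delta}
\left[(\gamma_2-1)^2p^2+(\alpha ZW)^2\right]e^{[B(\gamma_2-1)-B(\gamma)]/y^2} \, . \label{stirlam}
\end{eqnarray}
The error of these forms is about 0.2\% at the endpoints of the two lighter nuclei and decreases quickly with increasing $y$. All numbers below refer to them.

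After an expansion in $T$ every average reduces to the integrals $\int_0^1t^j(1-t)^2dt$ and can be done by hand. For $^{171}$Tm, for example,
\begin{eqnarray}
\varphi &\propto& 1+1.6085\,T+0.6003\,T^2-0.070\,T^3+\ldots \, , \\
\Lambda &=& 0.5029\,(0.26093+2.3150\,T+1.5324\,T^2-0.026\,T^3+\ldots) \, .
\end{eqnarray}
Table~\ref{tab:input} lists everything needed to build the matrices (\ref{matrix}). For the same nucleus they are
\begin{equation}
\fl {\sf M}[\cL_0]=\left(\begin{array}{ccc}1&0.7231&0\\0.7231&1.7570&-0.5677\\0&-0.5677&0.4258\end{array}\right) , \quad
{\sf G}=\left(\begin{array}{ccc}1&0.8203&0.1395\\0.8203&1.4248&-0.1822\\0.1395&-0.1822&0.2390\end{array}\right) ,
\end{equation}
and the rank one equation in (\ref{six}) reads $r^3-4.621r^2+6.501r-2.637=0$. Its roots and the resulting bounds are given in Table~\ref{tab:bounds}.

\begin{table}
\caption{\label{tab:input} Input for (\ref{matrix}) and (\ref{six}), in units $m_e=1$ unless stated. By construction $\cL_1$ vanishes on $1$ and $1/W$, and $\cL_2$ on $1$, $q$ and $q^2$.}
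\begin{tabular*}{\textwidth}{@{}l@{\extracolsep{\fill}}lll}
\br
 & $^{151}$Sm & $^{171}$Tm & $^{241}$Pu \\
\mr
Transition & $5/2^-\rightarrow5/2^+$ & $1/2^+\rightarrow1/2^-$ & $5/2^+\rightarrow5/2^-$ \\
$Z$ & 63 & 70 & 95 \\
$Q$ (keV) & 76.6 & 96.5 & 20.78 \\
$W_0$ & 1.149902 & 1.188846 & 1.040665 \\
$\gamma$ & 0.88806 & 0.85969 & 0.72070 \\
$\Lambda_0$ & 0.3314 & 0.3785 & 0.16307 \\
$\av{q}$ & 0.11106 & 0.13955 & 0.030414 \\
$\av{q^2}$ & 0.01321 & 0.02087 & 0.000988 \\
$\av{1/W}$ & 0.96338 & 0.95420 & 0.989913 \\
$\av{\Lambda}$ & 0.17235 & 0.19155 & 0.14005 \\
$10^3\,\cL_1[q]$ & $-7.75$ & $-11.88$ & $-0.635$ \\
$10^3\,\cL_1[q^2]$ & 7.25 & 10.93 & 0.624 \\
$10^3\,\cL_1[\Lambda]$ & 17.82 & 25.67 & 0.834 \\
$10^3\,\cL_2[1/W]$ & $-0.44$ & $-0.82$ & $-0.011$ \\
$10^3\,|\cL_2[\Lambda]|$ & $<0.02$ & $<0.02$ & $<0.001$ \\
\br
\end{tabular*}
\end{table}

\begin{table}
\caption{\label{tab:bounds} The numbers (\ref{six}) for $\cL_0$, the parameters of $P_1$, and the bounds (\ref{main}) and (\ref{sumrule}) for arbitrary matrix elements. The bounds are rounded outwards.}
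\begin{tabular*}{\textwidth}{@{}l@{\extracolsep{\fill}}lll}
\br
 & $^{151}$Sm & $^{171}$Tm & $^{241}$Pu \\
\mr
$K=0$ & 0.955, 1.576 & 0.947, 1.541 & 0.988, 1.073 \\
$K=1$ & 0.750, 1.675, 2.153 & 0.705, 1.651, 2.265 & 0.924, 1.099, 1.211 \\
$K=2$ & 1.786 & absent & 1.156 \\
\mr
$\av{T}$ (keV) & 19.85 & 25.19 & 5.238 \\
$s$ & 4.58 & 4.50 & 4.88 \\
\mr
$R$ & $[0.75,\,2.16]$ & $[0.70,\,2.27]$ & $[0.92,\,1.22]$ \\
$R-\overline{P_1}$ & $[-0.004,\,0.23]$ & $[-0.005,\,0.29]$ & $[-0.0004,\,0.014]$ \\
$|R-\overline{P_2}|$ & $<0.003$ & $<0.005$ & $<0.0001$ \\
\br
\end{tabular*}
\end{table}

With no spectral information, nuclear structure can lower the three cross sections by at most 25\%, 30\% and 8\%. The first sum rule is almost one-sided. If the mean energy agrees with the allowed prediction, so that $\overline{P_1}=1$, the possible loss drops to 0.5\% or less. With the second moment the ambiguity is below 0.5\% in both directions. This is comparable to the shape errors quoted in \cite{brdar,kostensalo}, and it needs neither a limit on cancellations nor a nuclear model. Nor does it require the endpoint region to be resolved. For $N$ recorded decays with a nearly allowed spectrum, (\ref{limitP}) gives statistical errors of about $\sqrt{15/N}$ on $\overline{P_1}$ and $\sqrt{99/N}$ on $\overline{P_2}$.

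The inequalities of Section 2 are exact consequences of the standard shape factor, which is itself an approximation. Its coefficients receive corrections of relative order $(\alpha Z)^2$, and one may worry that these matter when the leading terms cancel. To first order in the lepton energies and mass times $R_N$, and to all orders in $\alpha Z$, the amplitudes surviving at $q=0$ are still $M_K(1,1)$ and $m_K(1,1)$ for $K=0,1$, and $M_K(2,1)$ for $K=1,2$. The map from the six parameters in (\ref{amps}) to these six endpoint values is invertible. We can therefore define the parameters so that the endpoint amplitudes are reproduced exactly, and the remainder is then proportional to $q$.

Let $\epsilon<1$ be the norm of this remainder relative to $\av{C}^{1/2}$, with $C$ written as a sum of squares as in Section 2.3. By the triangle inequality the truncated value of $\av{C}^{1/2}$ is within a factor $1\pm\epsilon$ of the true one, so that
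\begin{equation}
(1-\epsilon)^2R_-\ \leq\ R\ \leq\ (1+\epsilon)^2R_+ \, .
\end{equation}
An unknown cancellation cannot make the denominator of $\epsilon$ small, because $\av{C}=6146\ {\rm s}/ft_{1/2}$ is measured. For the three nuclei $\av{C}^{1/2}\simeq0.013$, 0.05 and 0.09. Taking a remainder of size $(\alpha Z)^2qR_N$, which corresponds to form factors of order one, gives $\epsilon\sim0.03$, 0.01 and 0.003. These values of $\epsilon$ are estimates, not bounds.

Radiative, finite size and atomic corrections are usually included as a common factor in the spectrum \cite{hayen,brdar,kostensalo}. Such a factor only redefines $\varphi$, and (\ref{main}) and (\ref{sumrule}) hold for any positive $\varphi$. It is not included in our tables. It must be included before the sum rules are applied to data, since a 1\% change of $\av{T}$ moves $\overline{P_1}$ by almost 5\%. Screening also changes the relative weights of the partial waves. As an indication of its size, lowering $W$ by 11 keV in $\varphi$, $\Lambda$ and $\gamma/W$, in the manner of \cite{rose}, turns the interval for $^{171}$Tm into about $[0.70,\,2.41]$.

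\section{Heavy targets: the case of cosmological relic neutrinos}

A nonrelativistic neutrino of either helicity is captured with $\bar\sigma=\sncb v_\nu/2$ \cite{long}, which is the quantity quoted in recent work. If all mass eigenstates are nonrelativistic and clustering is neglected, the rate per nucleus is $\bar\sigma n_0$ for Dirac neutrinos and $2\bar\sigma n_0$ for Majorana neutrinos, with $n_0=56$ cm$^{-3}$ \cite{long}.

Table~\ref{tab:relic} shows the range of $\bar\sigma$ that follows from (\ref{Rdef}) and (\ref{main}). Our values for $R=1$ are within 4\% of those of \cite{brdar,kostensalo}, which include radiative and atomic corrections. The lower bound gives the largest exposure that nuclear structure can require for one expected capture. As in those works, this counts all captures, including the ones displaced from the main line by atomic excitation. The condition on the energy resolution discussed in \cite{cmm} does not depend on $R$, because the signal and the last part of the beta spectrum are both proportional to $C(W_0)$, which we have shown to be non-zero.

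\begin{table}
\caption{\label{tab:relic} Relic neutrino capture. Cross sections are in units of $10^{-46}$ cm$^2\,c$. Partial half-lives follow \cite{brdar,degroot}, and their errors and those of $Q$ are not included in our ranges. The exposure refers to Dirac neutrinos and is halved for Majorana neutrinos.}
\begin{tabular*}{\textwidth}{@{}l@{\extracolsep{\fill}}lll}
\br
 & $^{151}$Sm & $^{171}$Tm & $^{241}$Pu \\
\mr
$t_{1/2}$ (yr) & 89.6 & 1.960 & 14.4 \\
$\bar\sigma$, $\xi$ approximation \cite{brdar} & 0.0477(1) & 1.12(1) & -- \\
$\bar\sigma$, nuclear model \cite{kostensalo} & 0.0479(44) & 1.14(7) & -- \\
$\bar\sigma$, endpoint extrapolation \cite{degroot} & -- & -- & 15.2 \\
\mr
$\bar\sigma$ for $R=1$ & 0.0491 & 1.16 & 13.4 \\
$\bar\sigma$ for arbitrary matrix elements & 0.036--0.106 & 0.82--2.64 & 12.4--16.3 \\
Largest exposure per event (kg yr) & 1300 & 66 & 6.1 \\
\br
\end{tabular*}
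\end{table}

Nuclear structure can mimic the factor of two between Dirac and Majorana neutrinos only if the largest admissible $R$ is at least twice the smallest. For $^{241}$Pu the ratio is 1.31, so the half-life and the endpoint energy already exclude this. For $^{151}$Sm and $^{171}$Tm the ratio is 2.9 and 3.2, but one more observable is enough. The first sum rule confines $R$ to an interval of length below 0.3, while $R\geq0.70$. An accurate mean energy therefore brings the ratio below 1.43, whatever value is found.

The same sum rule offers a test of the two values reported for $^{241}$Pu in \cite{degroot}. These are $1.34\times10^{-45}$ cm$^2\,c$ from a calculated spectrum, in agreement with our $R=1$ value, and $1.52\times10^{-45}$ cm$^2\,c$ from a measured one. If the difference is due to nuclear matrix elements then $R\simeq1.13$. By Table~\ref{tab:bounds}, the mean beta energy must then exceed its allowed value by 2.4\% to 2.7\%. A smaller excess would exclude this explanation for every choice of the matrix elements in (\ref{amps}).

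\section{Conclusions}

The relation between capture cross section and half-life derived in \cite{cmm} is free of nuclear input only for allowed and unique transitions. Its use for non-unique ones has so far relied on the $\xi$ approximation, on a nuclear model, or on a measured spectrum. We have shown that for every first forbidden transition it holds up to a factor confined to a computable interval, bounded away from zero, whatever the matrix elements of the standard shape factor may be. The interval is optimal and shrinks to one at low endpoint energy. At higher forbiddenness an upper bound survives.

For $^{151}$Sm, $^{171}$Tm and $^{241}$Pu the factor is at least 0.75, 0.70 and 0.92. The intervals are wider than the errors quoted under the $\xi$ approximation, as they must be once arbitrary cancellations are admitted, and we do not suggest that these nuclei lie near the extremes. Two moments of the beta spectrum fix the factor to 0.003, 0.005 and 0.0001 without any such assumption.

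We have not applied the sum rules to measured spectra. That requires the atomic and radiative corrections to the allowed shape, together with the detector response. The accuracy of the predicted relic neutrino rate would then be limited by these and by the errors on $Q$ and $t_{1/2}$.

\end{document}
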